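\documentclass[12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{indentfirst,amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}
\DeclareMathOperator\dive{div}
\DeclareMathOperator\Id{Id}
\newcommand\R{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\A{\mathbf{A}}
\newcommand\St{\mathbf{S}}
\newcommand\HH{\mathcal{H}}
\newcommand\VV{\mathcal{V}}
\newcommand\EE{\mathcal{E}}
\newcommand\DD{\mathcal{D}}
\newcommand\NN{\mathcal{N}}
\newcommand\BB{\mathcal{B}}
\newcommand\zbar{\overline{Z}}
\newcommand\ep{\varepsilon}
\newcommand\ud{\,\mathrm{d}}
\newcommand\ddt{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand\Rey{\mathrm{Re}}
\newcommand\We{\mathrm{We}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The FENE dumbbell model in a bounded plane domain:\\
a short proof of global existence and uniqueness}
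\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Busuioc, Ciuperca, Iftimie and Palade obtained global strong solutions of the
FENE dumbbell system in a 2D bounded domain: near equilibrium in the general
case, under a condition on the coefficients, and for arbitrary initial
velocities in the corotational case. We give a short proof of both theorems,
with the same hypotheses and conclusions. The Fokker-Planck equation is solved
along particle paths, where it is linear parabolic and, in the corotational
case, its drift is removed by a rotation. One fixed point argument for the
stress then yields the solution on the whole time axis.
\end{abstract}

\section{Introduction}

In the kinetic theory of dilute polymer solutions \cite{BCAH87}, a
macromolecule is often represented by two beads and a spring. Warner's Finitely
Extensible Nonlinear Elastic (FENE) spring \cite{War72} confines the vector $q$
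joining the beads to a disk $D=D(0,R)$. The flow carries and deforms the
probability density of $q$, and this density acts back on the flow through an
elastic stress.

Let $\Omega\subset\R^2$ be a smooth, bounded and connected open set. The
velocity $u(t,x)$, the pressure $p(t,x)$ and the density $g(t,x,q)$ obey, for
$t>0$, $x\in\Omega$ and $q\in D$,
\begin{gather}
\partial_tu+u\cdot\nabla u-\frac\gamma\Rey\Delta u+\nabla p
=\frac{\gamma(1-\gamma)}{\Rey\,\We^2}
\dive_x\int_D\frac{q\otimes q}{1-|q|^2/R^2}\,g\ud q,\label{eq1}\\
\partial_tg+u\cdot\nabla_xg+\dive_q(\sigma(u)q\,g)
=\frac1{2N\We}\Delta_qg+\frac1{2\We}\dive_q\frac{q\,g}{1-|q|^2/R^2},
\label{eq2}\\
\dive u=0,\qquad u|_{\partial\Omega}=0,\qquad g\geq0,\qquad\int_Dg\ud q=1.
\label{eq3}
\end{gather}
Here $0<\gamma<1$, the constants $\Rey,\We,N,R$ are positive, and $NR^2>2$.
With $(\nabla u)_{ij}=\partial_ju_i$, the \emph{general case} is
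$\sigma(u)=\nabla u$ and the \emph{corotational case} is
$\sigma(u)=\nabla u-(\nabla u)^\top$. The equilibrium is $(u,g)=(0,\zbar)$,
where
\[
Z(q)=\bigl(1-|q|^2/R^2\bigr)^{NR^2/2},\qquad \zbar=Z\Big/\int_DZ\ud q.
\]

Let us recall some of what is known about this system.
\begin{itemize}
\item In the whole space, strong solutions are global near equilibrium
\cite{LZ08,Mas08}. For the corotational model in $\R^2$ no smallness is needed
\cite{LZZ08,Mas08}. Lei and Wang \cite{LW12} simplified the proof of this last
result; their argument relies on Littlewood-Paley theory in $\R^2$.
\item Global weak solutions exist for large data \cite{LM07,Mas13}.
\item In domains with a boundary, local strong solutions were constructed in
\cite{ZZ06,KP10}, and global ones by Busuioc, Ciuperca, Iftimie and Palade
\cite{BCIP}.
\end{itemize}

Our purpose is to give a simpler proof of the two theorems of \cite{BCIP}. To
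state them, fix $s\in(1,\frac32)$ and write
$\NN(f)=\bigl\|Z^{-1/2}\|f\|_{H^s(\Omega)}\bigr\|_{L^2(D)}$. We call the
initial data $(u_0,g_0)$ \emph{admissible} if they satisfy \eqref{eq3},
$u_0\in H^s(\Omega)$ and $\NN(g_0)<\infty$. Solutions are understood in the
sense of distributions and are sought in the class
\begin{equation}\label{class}
\begin{gathered}
u\in L^\infty(\R_+;H^s(\Omega))\cap L^2(\R_+;H^{s+1}(\Omega)),\\
\NN(g)\in L^\infty(\R_+),\qquad\NN\bigl(Z\nabla_q(g/Z)\bigr)\in L^2(\R_+),
\end{gathered}
\end{equation}
which encodes the boundary condition on $\partial D$.

\begin{theorem}[general case]\label{thgen}
There are positive constants $K_1=K_1(\Omega,s)$ and
$K_2=K_2(\Omega,s,\gamma,\Rey,\We,N,R)$ with the following property. If the
data are admissible and
\[
\frac{1-\gamma}{N\We}\leq K_1,\qquad\|u_0\|_{H^s(\Omega)}\leq K_2,\qquad
\NN(g_0-\zbar)\leq K_2,
\]
then \eqref{eq1}--\eqref{eq3} has exactly one solution $(u,g)$ with these data
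in the class \eqref{class}.
\end{theorem}

\begin{theorem}[corotational case]\label{thcor}
There is a positive constant $K_3$, depending only on
$\Omega,s,\gamma,\Rey,\We,N,R$, with the following property. If the data are
admissible and
\begin{equation}\label{smallcor}
\NN(g_0-\zbar)\leq
\exp\Bigl[-K_3(1+\|u_0\|_{H^s(\Omega)})e^{K_3\|u_0\|_{L^2(\Omega)}^{4/s}}\Bigr],
\end{equation}
then \eqref{eq1}--\eqref{eq3} has exactly one solution $(u,g)$ with these data
in the class \eqref{class}.
\end{theorem}

The only earlier proof we know of is that of \cite{BCIP}. It solves a Galerkin
system by a fixed point argument, extends the velocity and the density to
$\R^2$, applies fractional commutator estimates there, runs a continuation
argument in each of the two cases, and concludes by compactness. The proof
below uses no Galerkin system, commutator estimate, continuation argument or
compactness. It rests on three observations.
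\begin{itemize}
\item If $u$ decays exponentially, composition with its flow is bounded on
$H^s(\Omega)$ uniformly in time. The density can therefore be estimated in
Lagrangian variables, where all one needs is that $H^s(\Omega)$ is an algebra.
\item In the corotational case, the stress along a particle path is the stress
of the fluid at rest, conjugated by a rotation.
\item The map sending a prescribed stress to the stress it generates satisfies
a Volterra inequality in $L^2$. This gives existence and uniqueness together,
so the smallness assumptions serve only to find an invariant ball.
\end{itemize}

Several ingredients come from earlier work. Passing to particle paths in
\eqref{eq2} is standard, and \cite{BCIP} does so to construct approximate
solutions. Iterations which are bounded in a strong norm and converge in a weak
one are usual in the local theory, see for instance Liu and Shin \cite{LS10}.
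For Oldroyd-B type models, Lagrangian arguments and exponential decay are used
by Constantin and Sun \cite{CS10}; see also \cite{Con14}. The corotating frame
is a classical device in rheology \cite{GM66}. Finally, the Navier-Stokes
estimate of Section~\ref{velocity} is the computation of \cite{BCIP} with a
weight in time, and we reprove it.

Section~\ref{setting} rewrites the system and lists the classical facts we use.
Sections~\ref{velocity} and~\ref{density} solve the two equations separately.
They are coupled in Section~\ref{fixed}, where both theorems are proved.
Section~\ref{final} records what else the argument gives.

\section{Notation and functional setting}\label{setting}

Constants denoted by $C$ depend only on $\Omega$ and $s$. Constants denoted by
$K$ may also depend on $\gamma,\Rey,\We,N,R$. Both may change from line to
line.

\paragraph{Spaces in the $q$ variable.}
Let $m$ be the probability measure $\zbar\ud q$ on $D$, and let $H^1(m)$
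consist of the $\varphi\in L^2(m)$ with $\nabla\varphi\in L^2(m)$. Denote by
$\HH$ and $\VV$ the subspaces of $L^2(m)$ and $H^1(m)$ defined by
$\int\varphi\ud m=0$, and put $\|\varphi\|_\VV=\|\nabla\varphi\|_{L^2(m)}$. We
use two standard properties of this weight, valid for $NR^2>2$. The space
$C_0^\infty(D)$ is dense in $H^1(m)$ \cite{Mas08}, and the Poincar\'e
inequality $\lambda\|\varphi\|_\HH^2\leq\|\varphi\|_\VV^2$ holds on $\VV$ for
some $\lambda=\lambda(N,R)>0$ \cite{Chu10}.

For a $2\times2$ matrix $a$, define $L:\VV\to\VV'$ and $B(a):L^2(m)\to\VV'$ by
\[
\langle L\varphi,\chi\rangle=\int_D\nabla\varphi\cdot\nabla\chi\ud m,\qquad
\langle B(a)\varphi,\chi\rangle=\int_D\varphi\,(aq)\cdot\nabla\chi\ud m.
\]
The stress operator
\[
\St\varphi=N\int_D\frac{q\otimes q}{1-|q|^2/R^2}\,\varphi\ud m
\]
is bounded on $L^2(m)$, by the Cauchy-Schwarz inequality and $NR^2>2$. Since
$\nabla Z=-NqZ/(1-|q|^2/R^2)$, integration by parts gives
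$\St\varphi=\int(q\otimes\nabla\varphi+\varphi\Id)\ud m$ on $C^\infty_0(D)$,
hence on $H^1(m)$. In particular $\St1=\Id$. Taking the trace of this equality
we find $\int|q|^2\ud m\leq2/N$, and so
\begin{equation}\label{qbounds}
|\St\varphi|\leq\sqrt{2/N}\,\|\varphi\|_\VV,\qquad
\|B(a)1\|_{\VV'}\leq\sqrt{2/N}\,|a|,\qquad
\|B(a)\|_{\HH\to\VV'}\leq R|a|.
\end{equation}

\paragraph{Spaces in the $x$ variable.}
We write $\|\cdot\|_r$ for the norm of $H^r=H^r(\Omega)$, so that $\|f\|_s$ is
equivalent to $\|f\|_0+\|\nabla f\|_{s-1}$. Let $\ell=2/(2-s)>2$. Then
$H^s\subset W^{1,\ell}\subset C(\overline\Omega)$, these spaces are algebras,
and
\begin{align}
\|f_1\nabla f_2\|_0&\leq C\|f_1\|_1\|f_2\|_{W^{1,\ell}},\label{p1}\\
\|f_1f_2\|_{s-1}&\leq C\|f_1\|_{s-1}\|f_2\|_{W^{1,\ell}},\label{p2}\\
\|f_1f_2\|_{s-1}&\leq C\|f_1\|_{s/2}\|f_2\|_{s/2}.\label{p3}
\end{align}
The first bound follows from the H\"older and Sobolev inequalities. It shows
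that multiplication by $f_2$ is bounded on $H^1$ as well as on $L^2$, which
gives the second by interpolation. The third is the usual product rule in
dimension two.

If $E$ is a Hilbert space with orthonormal basis $(e_j)$, we denote by $H^r(E)$
the space of $f=\sum f_j(x)e_j$ such that
$\|f\|_{r,E}^2=\sum\|f_j\|_r^2$ is finite. A bounded operator between Sobolev
spaces $H^r$, or between spaces $E$, extends to the spaces $H^r(E)$ with the
same norm. We use this without further mention. For instance, expanding $B(a)$
in the entries of $a=a(x)$, we obtain from \eqref{qbounds} and the algebra
property
\begin{equation}\label{drift}
\|B(a)(1+k)\|_{s,\VV'}\leq C\|a\|_s\bigl(N^{-1/2}+R\|k\|_{s,\HH}\bigr).
\end{equation}

Let $V$ be the space of divergence free fields in $H^1_0(\Omega)$, $H$ its
closure in $L^2$, $\PP$ the orthogonal projection onto $H$, and $\A=-\PP\Delta$
the Stokes operator, with first eigenvalue $\lambda_1>0$. The projection $\PP$
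is bounded on $H^r$ for $r\geq0$. With equivalent norms, the domain of
$\A^{r/2}$ is $H^r\cap H$ for $0\leq r<\frac12$ and $H^r\cap V$ for
$1\leq r<\frac52$ (see \cite{FM70}, and the elliptic regularity in
\cite[Chapter I]{Tem77} for $r>2$). As $1<s<\frac32$, this covers $r=s-1$, $s$
and $s+1$.

\paragraph{The system.}
Put $g=\zbar(1+h)$, $g_0=\zbar(1+h_0)$ and
\[
\nu=\frac\gamma\Rey,\qquad\beta=\frac{\gamma(1-\gamma)}{N\,\Rey\,\We^2},\qquad
\kappa=\frac1{2N\We}.
\]
The right-hand side of \eqref{eq2} equals $\kappa\dive_q(\zbar\nabla_qh)$. By
density, \eqref{eq2} may be tested against all of $H^1(m)$, and constant test
functions give $0=0$ when $h$ has mean zero. Our problem is thus equivalent to
\begin{alignat}{2}
\partial_tu+\nu\A u+\PP(u\cdot\nabla u)&=\beta\,\PP\dive\tau,
&\qquad u(0)&=u_0,\label{NS}\\
\partial_th+u\cdot\nabla_xh+\kappa Lh&=B(\sigma(u))(1+h),
&h(0)&=h_0,\label{FP}
\end{alignat}
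together with $\tau=\St h$ and $1+h\geq0$. The class \eqref{class} becomes
\begin{equation}\label{class2}
\begin{aligned}
u&\in L^\infty(\R_+;H^s\cap V)\cap L^2(\R_+;H^{s+1}),\\
h&\in L^\infty(\R_+;H^s(\HH))\cap L^2(\R_+;H^s(\VV)),
\end{aligned}
\end{equation}
and $\|h_0\|_{s,\HH}=(\int_DZ)^{1/2}\NN(g_0-\zbar)$. Admissible data are fixed
from now on.

\paragraph{Two tools for evolution equations.}
The first is the theorem of J.-L.~Lions \cite[Chapters 1 and 3]{LM72}. Let
$Y\subset E\subset Y'$ be separable Hilbert spaces with dense continuous
embeddings, $J:Y\to Y'$ the Riesz isomorphism and $d>0$. For $k_0\in E$ and
$f\in L^2(0,T;Y')$, the problem $k'+dJk=f$, $k(0)=k_0$ has a unique solution in
$L^2(0,T;Y)\cap H^1(0,T;Y')$. Every element of this space belongs to
$C([0,T];E)$ and satisfies $\ddt\|k\|_E^2=2\langle k',k\rangle$.

The second is a weighted Gronwall inequality. Set
\[
\mu=\tfrac14\min(\nu\lambda_1,\kappa\lambda),\qquad
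[f]_{r,E}=\Bigl(\int_0^\infty e^{2\mu t}\|f(t)\|_{r,E}^2\ud t\Bigr)^{1/2},
\]
where $E$ is omitted for vector or matrix fields. If nonnegative functions
satisfy $\EE'+\DD\leq b\,\EE+f$ and $\DD\geq4\mu\EE$, then the usual Gronwall
lemma applied to $e^{2\mu t}\EE$ gives, for all $T\geq0$,
\begin{equation}\label{gron}
e^{2\mu T}\EE(T)+\frac12\int_0^Te^{2\mu t}\DD\ud t
\leq\Bigl(\EE(0)+\int_0^\infty e^{2\mu t}f\ud t\Bigr)
\exp\int_0^\infty b\ud t.
\end{equation}

\section{Construction of the velocity from the stress}\label{velocity}

\begin{proposition}\label{propu}
Let $[\tau]_s<\infty$. Then \eqref{NS} has a solution $u$ as in \eqref{class2},
whose norm in that class is bounded in terms of $\|u_0\|_s$ and $[\tau]_s$.
Moreover
\begin{equation}\label{estu}
[u]_{s+1}\leq\Bigl(K\|u_0\|_s+\frac{C\beta}\nu[\tau]_s\Bigr)
\exp\bigl(K\|u_0\|_0^{4/s}+K[\tau]_s^{4/s}\bigr).
\end{equation}
\end{proposition}

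\begin{proof}
For an initial velocity in $V$ and a force in $L^2(\R_+;H)$, the
two-dimensional Navier-Stokes equations have a unique solution
$u\in C(\R_+;V)\cap L^2_{loc}(\R_+;H^2)$ \cite[Chapter III, \S3]{Tem77}.
Testing \eqref{NS} with $u$ yields
\begin{equation}\label{energy}
\sup_t\|u\|_0^2+\int_0^\infty\|u\|_1^2\ud t
\leq K\bigl(\|u_0\|_0^2+[\tau]_s^2\bigr).
\end{equation}
By \eqref{p3}, $\|u\cdot\nabla u\|_{s-1}\leq C\|u\|_1\|u\|_2$ is locally square
integrable in time. We regard this term as a force and apply Lions' theorem,
taking for $Y,E,Y'$ the domains of $\A^{(s+1)/2}$, $\A^{s/2}$, $\A^{(s-1)/2}$.
By uniqueness for the linear Stokes problem, the solution it provides is $u$.
Thus $\EE=\|\A^{s/2}u\|_0^2$ and $\DD=\nu\|\A^{(s+1)/2}u\|_0^2$ satisfy
\[
\EE'+2\DD\leq C\nu^{-1/2}
\bigl(\|u\cdot\nabla u\|_{s-1}+\beta\|\tau\|_s\bigr)\DD^{1/2}.
\]
By \eqref{p3} again and interpolation,
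\[
\|u\cdot\nabla u\|_{s-1}\leq C\|u\|_{s/2}\|u\|_{1+s/2}
\leq K\|u\|_0^{1-s/2}\|u\|_1^{s/2}\,\EE^{s/4}\DD^{1/2-s/4}.
\]
Young's inequality now gives
\[
\EE'+\DD\leq K\|u\|_0^{4/s-2}\|u\|_1^2\,\EE+\frac{C\beta^2}\nu\|\tau\|_s^2,
\]
and the proposition follows from \eqref{gron} and \eqref{energy}.
\end{proof}

\section{Construction of the density from the velocity}\label{density}

In this section $u\in L^\infty(\R_+;H^s\cap V)$ is given, and $U=[u]_{s+1}$ is
finite. By the Cauchy-Schwarz inequality,
$\int_0^\infty\|u\|_{s+1}\ud t\leq KU$. For almost every $t$ the field $u(t)$
belongs to $C^1(\overline\Omega)$ and vanishes on $\partial\Omega$, so it is
Lipschitz with constant $\|\nabla u\|_{L^\infty}\leq C\|u\|_{s+1}$. Hence the
flow
\[
\partial_tX_t(y)=u(t,X_t(y)),\qquad X_0(y)=y,
\]
consists of measure preserving $C^1$ diffeomorphisms of $\Omega$, and both
$X_t$ and $X_t^{-1}$ are $e^{KU}$-Lipschitz.

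\begin{lemma}\label{flow}
For all $t\geq0$ and $f\in H^s$ we have
$\|f\circ X_t^{\pm1}\|_s\leq Ce^{KU}\|f\|_s$.
\end{lemma}

\begin{proof}
Composition with $X_t$ has norm at most $Ce^{KU}$ on $L^2$, $H^1$ and
$W^{1,\ell}$, and therefore on $H^{s-1}$ by interpolation. The matrix
$F=\nabla X_t$ solves $\partial_tF=GF$, $F(0)=\Id$, where
$G=(\nabla u)\circ X_t$ satisfies
\[
\int_0^\infty\|G\|_{L^\infty}\ud t\leq KU,\qquad
\int_0^\infty\|G\|_{W^{1,\ell}}\ud t\leq KUe^{KU}.
\]
This linear equation can thus be solved in the Banach algebra $W^{1,\ell}$, and
\[
\|\nabla F(t)\|_{L^\ell}\leq C\int_0^t
\bigl(\|G\|_{L^\infty}\|\nabla F\|_{L^\ell}
+\|\nabla G\|_{L^\ell}\|F\|_{L^\infty}\bigr)\ud t'.
\]
Gronwall's lemma gives $\|\nabla F\|_{L^\ell}\leq KUe^{KU}$. After increasing
$K$ we get $\|F\|_{W^{1,\ell}}\leq Ce^{KU}$. The bound for $f\circ X_t$ follows
from \eqref{p2} and $\nabla(f\circ X_t)=F^\top(\nabla f)\circ X_t$. The same
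argument applies to $X_t^{-1}$, which is the flow at time $t$ of the field
$-u(t-\cdot)$.
\end{proof}

\begin{proposition}\label{proph}
Equation \eqref{FP} has a solution $h\geq-1$ as in \eqref{class2}, whose norm
in that class is bounded in terms of $\|h_0\|_{s,\HH}$ and $U$. If $U\leq1$,
then
\begin{equation}\label{estgen}
[\St h]_s\leq\Bigl(K\|h_0\|_{s,\HH}+\frac C{\kappa N}\,U\Bigr)e^{KU}.
\end{equation}
In the corotational case, whatever the size of $U$,
\begin{equation}\label{estcor}
[\St h]_s\leq Ke^{KU}\|h_0\|_{s,\HH}.
\end{equation}
\end{proposition}

\begin{proof}
Let $a(t)=\sigma(u(t))\circ X_t$, so that $[a]_s\leq CUe^{KU}$ by
Lemma~\ref{flow}. Along particle paths, \eqref{FP} reads
\begin{equation}\label{lag}
\partial_tk+\kappa Lk=B(a)(1+k),\qquad k(0)=h_0.
\end{equation}

\emph{Existence.} We use Lions' theorem with $Y=H^s(\VV)$, $E=H^s(\HH)$ and
$J=L$. On a compact time interval $I$, insert a given element of $C(I;E)$ in
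the right-hand side of \eqref{lag} and solve. This defines an affine map of
$C(I;E)$ with Lipschitz constant at most $K\|a\|_{L^2(I;H^s)}$. Cutting $\R_+$
into intervals on which this number is less than one, we obtain a unique
solution of \eqref{lag}. By \eqref{drift}, the functions $\EE=\|k\|_{s,\HH}^2$
and $\DD=\kappa\|k\|_{s,\VV}^2$ satisfy
\[
\EE'+\DD\leq\frac1\kappa\|B(a)(1+k)\|_{s,\VV'}^2
\leq K\|a\|_s^2\,\EE+\frac C{\kappa N}\|a\|_s^2,
\]
and \eqref{gron} gives
\begin{equation}\label{estk}
\sup_te^{2\mu t}\|k\|_{s,\HH}^2+\kappa[k]_{s,\VV}^2
\leq C\Bigl(\|h_0\|_{s,\HH}^2+\frac{[a]_s^2}{\kappa N}\Bigr)e^{K[a]_s^2}.
\end{equation}

Set $h(t)=k(t)\circ X_t^{-1}$. Lemma~\ref{flow} and \eqref{estk} bound $h$ in
the class \eqref{class2}. Since $u$ is bounded, the map
$(t,y)\mapsto(t,X_t(y))$ is bi-Lipschitz. Moreover
$\langle k,\chi\rangle\in H^1((0,T)\times\Omega)$ for all $\chi\in\VV$ and
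$T>0$. The chain rule for Sobolev functions gives
$(\partial_th+u\cdot\nabla_xh)\circ X_t=\partial_tk$, so $h$ solves \eqref{FP}.

\emph{Positivity.} Evaluation at a point $y\in\Omega$ is bounded on $H^s$, so
\eqref{lag} holds in $\VV'$ for each fixed $y$. As $k$ has mean zero, the
equation also holds against constants. Testing it with $f=\min(1+k,0)$, we get
\[
\frac12\ddt\int_Df^2\ud m
=-\kappa\int_D|\nabla_qf|^2\ud m+\int_Df\,(aq)\cdot\nabla_qf\ud m
\leq K|a|^2\int_Df^2\ud m.
\]
Since $f(0)=0$, we have $f=0$, that is $h\geq-1$.

\emph{Proof of \eqref{estgen}.} Lemma~\ref{flow} and \eqref{qbounds} give
$[\St h]_s\leq Ce^{KU}N^{-1/2}[k]_{s,\VV}$. It remains to insert \eqref{estk},
using $[a]_s\leq CUe^{KU}$ and, in the exponential, $[a]_s^2\leq KU$ for
$U\leq1$.

\emph{Proof of \eqref{estcor}.} Now $a$ is skew-symmetric. Put
$\Theta(t)=\int_0^ta\ud t'$ and $Q=e^\Theta$. The matrix $Q(t,y)$ is a
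rotation, and since skew-symmetric $2\times2$ matrices commute,
\[
\partial_tQ=aQ,\qquad\partial_{y_i}Q=(\partial_{y_i}\Theta)Q.
\]
Let $k^0$ be the solution of \eqref{lag} with $a$ replaced by $0$. We claim
that
\begin{equation}\label{rot}
k(t,y,q)=k^0(t,y,Q^\top q),\qquad\text{and hence}\qquad
\St k=Q\,(\St k^0)\,Q^\top.
\end{equation}
Fix $y$ and let $\tilde k(t,q)=k^0(t,y,Q^\top q)$. Because $\zbar$ is radial,
rotations act isometrically on $\HH$ and $\VV$ and commute with $L$. In
particular $\tilde k\in C(\R_+;\HH)\cap L^2(\R_+;\VV)$. For the same reason
$\dive_q(\zbar aq)=0$, so that $B(a)\varphi=-(aq)\cdot\nabla_q\varphi$ on
$H^1(m)$. By interior parabolic regularity $k^0$ is smooth in
$(t,q)\in(0,\infty)\times D$, and the chain rule gives
\[
\partial_t\tilde k+\kappa L\tilde k=-(aq)\cdot\nabla_q\tilde k
=B(a)(1+\tilde k),\qquad\tilde k(0)=h_0(y).
\]
The uniqueness argument above, with $Y=\VV$ and $E=\HH$, proves the claim.

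We have $\|\Theta\|_s\leq K[a]_s\leq Ke^{KU}$. As $Q$ is bounded, the formula
for $\partial_{y_i}Q$ gives first
$\|Q\|_{W^{1,\ell}}\leq C(1+\|\Theta\|_s)$ and then, by \eqref{p2},
$\|Q\|_s\leq C(1+\|\Theta\|_s)^2$. From \eqref{rot}, the algebra property and
Lemma~\ref{flow} we conclude that
\begin{equation}\label{estcor2}
[\St h]_s\leq Ke^{KU}[\St k^0]_s.
\end{equation}
Finally $[\St k^0]_s\leq K\|h_0\|_{s,\HH}$, by \eqref{estk} with $a=0$.
\end{proof}

\section{Fixed point for the stress and end of the proof}\label{fixed}

Given $\tau$, let $u$ be the velocity from Proposition~\ref{propu}, let $h$ be
obtained from $u$ by Proposition~\ref{proph}, and set $\Phi(\tau)=\St h$. A
fixed point of $\Phi$ gives a solution of \eqref{eq1}--\eqref{eq3} in the class
\eqref{class}. We first show that, under the hypotheses of either theorem,
$\Phi$ maps one of the balls $\BB_\ep=\{\tau:[\tau]_s\leq\ep\}$ into itself.

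\paragraph{An invariant ball in the general case.}
Let $\ep\leq1$ and suppose that $\|u_0\|_s$ and $\|h_0\|_{s,\HH}$ are at most
$\ep^2$. For $\tau\in\BB_\ep$, \eqref{estu} gives
$U\leq(K\ep+C\beta/\nu)\,\ep e^{K\ep}$, which is at most one if $\ep$ is small.
Then by \eqref{estgen}, for some $C_0=C_0(\Omega,s)$,
\[
[\Phi(\tau)]_s\leq\Bigl(K\ep+C_0\frac\beta{\nu\kappa N}\Bigr)\ep e^{K\ep},
\qquad\text{where}\quad\frac\beta{\nu\kappa N}=\frac{2(1-\gamma)}{N\We}.
\]
Take $K_1=1/(4C_0)$, then $\ep$ so small that also
$(K\ep+\frac12)e^{K\ep}\leq1$, and finally
$K_2=\ep^2\min\bigl(1,(\int_DZ)^{-1/2}\bigr)$. The hypotheses of
Theorem~\ref{thgen} then imply $\Phi(\BB_\ep)\subset\BB_\ep$.

\paragraph{An invariant ball in the corotational case.}
Here we take $\ep=1$. For $\tau\in\BB_1$, \eqref{estu} gives
$U\leq K(1+\|u_0\|_s)e^{K\|u_0\|_0^{4/s}}$. By \eqref{estcor}, after increasing
$K$,
\[
[\Phi(\tau)]_s\leq\NN(g_0-\zbar)
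\exp\Bigl[K(1+\|u_0\|_s)e^{K\|u_0\|_0^{4/s}}\Bigr].
\]
With $K_3$ equal to this $K$, hypothesis \eqref{smallcor} implies
$\Phi(\BB_1)\subset\BB_1$.

\paragraph{An $L^2$ estimate for differences.}
The next lemma holds in both cases and requires no smallness.

\begin{lemma}\label{diff}
For $i=1,2$, let $(u_i,h_i)$ solve \eqref{NS}--\eqref{FP} with
$\tau=\tau_i\in L^2(\R_+;H^s)$ and the same initial data. Assume that their
norms in the class \eqref{class2} are at most $M$. Then for every $T>0$ there
is a constant $K_{M,T}$ such that
\[
\|(u_1-u_2)(t)\|_0^2+\|(h_1-h_2)(t)\|_{0,\HH}^2
\leq K_{M,T}\int_0^t\|\tau_1-\tau_2\|_0^2\ud t',\qquad0\leq t\leq T.
\]
\end{lemma}

\begin{proof}
Let $w=u_1-u_2$ and $\eta=h_1-h_2$. The equations show that
$\partial_tw\in L^2(0,T;H)$ and $\partial_t\eta\in L^2(0,T;H^0(\VV'))$, which
justifies the energy identities below. First,
\[
\frac12\ddt\|w\|_0^2+\nu\|\nabla w\|_0^2
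=-\int_\Omega(w\cdot\nabla u_2)\cdot w-\beta\int_\Omega(\tau_1-\tau_2):\nabla w.
\]
By \eqref{p1}, the right-hand side is at most
$K(M\|w\|_0+\|\tau_1-\tau_2\|_0)\|\nabla w\|_0$. The Young and Gronwall
inequalities give
\begin{equation}\label{estw}
\|w(t)\|_0^2+\int_0^t\|w\|_1^2\ud t'
\leq K_{M,T}\int_0^t\|\tau_1-\tau_2\|_0^2\ud t'.
\end{equation}
Next,
\[
\partial_t\eta+u_1\cdot\nabla_x\eta+\kappa L\eta
=B(\sigma(u_1))\eta+B(\sigma(w))(1+h_2)-w\cdot\nabla_xh_2.
\]
By \eqref{qbounds}, \eqref{p1} and $H^s\subset L^\infty$, the norm of the
right-hand side in $H^0(\VV')$ is at most
$K\|u_1\|_{s+1}\|\eta\|_{0,\HH}+K(1+M)\|w\|_1$. We test with $\eta$. The
transport term vanishes because $u_1\in V$ and $\eta\in H^1(\HH)$, so
\[
\ddt\|\eta\|_{0,\HH}^2
\leq K\|u_1\|_{s+1}^2\|\eta\|_{0,\HH}^2+K(1+M)^2\|w\|_1^2.
\]
Gronwall's lemma and \eqref{estw} finish the proof.
\end{proof}

\paragraph{End of the proof.}
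Let $\BB_\ep$ be the invariant ball. By Propositions~\ref{propu}
and~\ref{proph}, the pairs $(u,h)$ produced by the elements of $\BB_\ep$ are
uniformly bounded in the class \eqref{class2}. Since $\St$ is bounded on $\HH$,
Lemma~\ref{diff} provides for each $T$ a constant $K_T$ such that
\begin{equation}\label{volterra}
\|(\Phi(\tau_1)-\Phi(\tau_2))(t)\|_0^2
\leq K_T\int_0^t\|\tau_1-\tau_2\|_0^2\ud t',
\qquad t\leq T,\quad\tau_1,\tau_2\in\BB_\ep.
\end{equation}
Put $\tau^0=0$ and $\tau^{n+1}=\Phi(\tau^n)$. Iterating \eqref{volterra}, we
get
\[
\int_0^T\|\tau^{n+1}-\tau^n\|_0^2\ud t\leq C\ep^2\frac{(K_TT)^n}{n!}.
\]
So $\tau^n$ converges in $L^2((0,T)\times\Omega)$ for every $T$. The limit
$\tau$ belongs to $\BB_\ep$, because this ball is weakly compact, and
$\Phi(\tau)=\tau$ by \eqref{volterra}. This proves existence.

If $(u_1,h_1)$ and $(u_2,h_2)$ are any two solutions in the class
\eqref{class2} with the same data, we apply Lemma~\ref{diff} with
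$\tau_i=\St h_i$. As $\|\tau_1-\tau_2\|_0\leq K\|h_1-h_2\|_{0,\HH}$, Gronwall's
lemma shows that the two solutions coincide. Theorems~\ref{thgen}
and~\ref{thcor} are proved.\qed

\section{Final remarks}\label{final}

We first comment on the exponent in \eqref{smallcor}. An $H^s$ energy estimate
for the density puts $\int\|u\|_{s+1}^2\ud t$ in the exponential. Accordingly,
the sufficient condition derived in Section~5 of the April 2011 version of
\cite{BCIP} contains $\|u_0\|_s^2$, whereas the theorem stated there, like
Theorem~\ref{thcor}, contains $\|u_0\|_s$. Formula \eqref{rot} involves only
$\int\|u\|_{s+1}\ud t$, and this is how we obtain the first power.

Second, in Theorem~\ref{thcor} only one angular mode of the density has to be
small. Let $\theta$ be the polar angle of $q$, and let $\Pi$ be the orthogonal
projection of $\HH$ onto the functions
$c_1(|q|)\cos2\theta+c_2(|q|)\sin2\theta$. Since $\PP$ annihilates gradients,
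$\St$ may be replaced in Sections~\ref{density} and~\ref{fixed} by its
trace-free part $\St^\circ$. We have $\St^\circ=\St^\circ\Pi$, and $\Pi$
commutes with $L$, so \eqref{estcor2} becomes
$[\St^\circ h]_s\leq Ke^{KU}\|\Pi h_0\|_{s,\HH}$. The theorem therefore remains
true with $\NN(\zbar\,\Pi h_0)$ on the left-hand side of \eqref{smallcor}.

Finally, \eqref{gron}, \eqref{estk} and Lemma~\ref{flow} show that the
solutions of both theorems return to equilibrium at an exponential rate:
$\|u(t)\|_s+\NN(g(t)-\zbar)=O(e^{-\mu t})$.

\begin{thebibliography}{BCAH87}

\bibitem[BCAH87]{BCAH87}
R.~B. Bird, C.~F. Curtiss, R.~C. Armstrong and O.~Hassager.
\emph{Dynamics of Polymeric Liquids, Vol.~2: Kinetic Theory}.
Second edition, Wiley, 1987.

\bibitem[BCIP14]{BCIP}
A.~V. Busuioc, I.~S. Ciuperca, D.~Iftimie and L.~I. Palade.
The FENE dumbbell polymer model: existence and uniqueness of solutions for the
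momentum balance equation.
\emph{J. Dynam. Differential Equations} 26 (2014), 217--241. Statements are
quoted from arXiv:1104.1193 (April 2011).

\bibitem[Chu10]{Chu10}
L.~Chupin. Fokker-Planck equation in bounded domain.
\emph{Ann. Inst. Fourier} 60 (2010), 217--255.

\bibitem[Con14]{Con14}
P.~Constantin. Lagrangian-Eulerian methods for uniqueness in hydrodynamic
systems. arXiv:1408.0020.

\bibitem[CS10]{CS10}
P.~Constantin and W.~Sun. Remarks on Oldroyd-B and related complex fluids
models. arXiv:1009.0249.

\bibitem[FM70]{FM70}
H.~Fujita and H.~Morimoto. On fractional powers of the Stokes operator.
\emph{Proc. Japan Acad.} 46 (1970), 1141--1143.

\bibitem[GM66]{GM66}
J.~D. Goddard and C.~Miller. An inverse for the Jaumann derivative and some
applications to the rheology of viscoelastic fluids.
\emph{Rheol. Acta} 5 (1966), 177--184.

\bibitem[KP10]{KP10}
O.~Kreml and M.~Pokorn\'y. On the local strong solutions for the FENE dumbbell
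model. \emph{Discrete Contin. Dyn. Syst. Ser. S} 3 (2010), 311--324.

\bibitem[LM72]{LM72}
J.-L. Lions and E.~Magenes.
\emph{Non-Homogeneous Boundary Value Problems and Applications, Vol.~I}.
Springer, 1972.

\bibitem[LM07]{LM07}
P.-L. Lions and N.~Masmoudi. Global existence of weak solutions to some
micro-macro models. \emph{C. R. Math. Acad. Sci. Paris} 345 (2007), 15--20.

\bibitem[LS10]{LS10}
H.~Liu and J.~Shin. The Cauchy-Dirichlet problem for the FENE dumbbell model of
polymeric fluids. arXiv:1010.5807.

\bibitem[LW12]{LW12}
Z.~Lei and Y.~Wang. Global solutions for micro-macro models of polymeric
fluids. arXiv:1203.2700.

\bibitem[LZ08]{LZ08}
F.-H. Lin and P.~Zhang. The FENE dumbbell model near equilibrium.
\emph{Acta Math. Sin. (Engl. Ser.)} 24 (2008), 529--538.

\bibitem[LZZ08]{LZZ08}
F.-H. Lin, P.~Zhang and Z.~Zhang. On the global existence of smooth solution to
the 2-D FENE dumbbell model. \emph{Comm. Math. Phys.} 277 (2008), 531--553.

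\bibitem[Mas08]{Mas08}
N.~Masmoudi. Well-posedness for the FENE dumbbell model of polymeric flows.
\emph{Comm. Pure Appl. Math.} 61 (2008), 1685--1714.

\bibitem[Mas13]{Mas13}
N.~Masmoudi. Global existence of weak solutions to the FENE dumbbell model of
polymeric flows. \emph{Invent. Math.} 191 (2013), 427--500.

\bibitem[Tem77]{Tem77}
R.~Temam. \emph{Navier-Stokes Equations: Theory and Numerical Analysis}.
North-Holland, 1977.

\bibitem[War72]{War72}
H.~R. Warner. Kinetic theory and rheology of dilute suspensions of finitely
extendible dumbbells. \emph{Ind. Eng. Chem. Fundam.} 11 (1972), 379--387.

\bibitem[ZZ06]{ZZ06}
H.~Zhang and P.~Zhang. Local existence for the FENE-dumbbell model of polymeric
fluids. \emph{Arch. Ration. Mech. Anal.} 181 (2006), 373--400.

\end{thebibliography}
\end{document}
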